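\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\Zh{\widehat{\Z}}
\def\Tr{\operatorname{Tr}}
\def\N{\operatorname{N}}
\def\sgn{\operatorname{sgn}}

\title{Jacobians in isogeny classes of ordinary abelian threefolds, up to quadratic twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an ordinary abelian threefold over $k=\F_q$. We decide, from the Weil polynomial of $A$, whether there is a genus $3$ curve over $k$ whose Jacobian is isogenous to $A$ or to its quadratic twist. The answer is complete in characteristic $2$. In odd characteristic it covers every Weil polynomial that is not a polynomial in $x^3$. The classes with no such curve are those excluded by Serre's resultant $1$ criterion, together with a short list of explicit families. Along the way we prove a converse to Serre's criterion in every dimension.
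\end{abstract}

Which isogeny classes of abelian varieties of dimension $g$ over a finite field $k=\F_q$ contain a Jacobian? This question underlies the determination of the maximal number of points $N_q(g)$ of a genus $g$ curve. It was settled for $g=2$ in \cite{HNR}. For $g=3$ it splits in two. One must first decide whether the class contains a geometrically indecomposable principally polarized variety. If it does, then this variety or its quadratic twist is a Jacobian, and one must decide which; this is Serre's obstruction.

The first step is known for absolutely simple ordinary threefolds by the work of Howe \cite{Howe}, and for cubes of ordinary elliptic curves by the work of Hoffmann and Serre \cite{Hoff}, \cite{Lauter}. Nart and Ritzenthaler treated two families in characteristic $2$: supersingular threefolds \cite{NRss} and products of three ordinary elliptic curves \cite{NR}. For a general product, Serre observed that every principal polarization decomposes if the real Weil polynomials of the two factors have resultant $\pm1$ \cite{Serre}, \cite{HL}. In the opposite direction, Lauter and Serre dealt with some classes of small defect \cite{Lauter}, and Rybakov gave conditions under which an elliptic curve can be glued to a geometrically simple surface \cite{Ryb}.

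In this article we carry out the first step for ordinary threefolds (Theorem \ref{main}). When all geometric endomorphisms are defined over $k$, Serre's criterion turns out to be the only obstruction, apart from seven cases in which a repeated elliptic factor has discriminant $-3$, $-4$, $-8$ or $-11$. In general there is a further obstruction, which comes from Hilbert reciprocity. It only affects products of an elliptic curve with a cubic or quartic twist of the square of an elliptic curve, and we determine exactly when it occurs. Two things are not done here. We do not compute Serre's obstruction, so the value of $N_q(3)$ for general $q$ is not determined by our results. And for odd $q$ we leave aside the Weil polynomials $x^6-tx^3+q^3$.

In section 1 we translate the problem into the language of lattices. In section 2 we prove the converse to Serre's criterion for squarefree Weil polynomials, in any dimension, under a condition on discriminants (Theorem \ref{converse}), and we find the threefolds that escape the argument. These are studied in section 3. Section 4 deals with a repeated elliptic factor, and section 5 collects the results.\bigskip

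\noindent{\bf Notations.}
The field $k=\F_q$ has characteristic $p$. Curves are smooth, projective and absolutely irreducible. Morphisms and polarizations are defined over $k$. The Weil polynomial of an isogeny class of dimension $n$ is $f(x)=x^nh(x+q/x)$, and $h$ is its \emph{real Weil polynomial}. The class is ordinary if and only if $p\nmid h(0)$; all our classes are ordinary. The letter $\ell$ denotes a prime, possibly equal to $p$, with valuation $v_\ell$ and Hilbert symbol $(\ ,\ )_\ell$. A subscript $\ell$ denotes completion.

\section{Polarized lattices and gluing}

Fix an ordinary isogeny class, with Frobenius $\pi$. The algebra $K=\Q[\pi]$ is a product of CM fields. We put
$$\bar\pi=q/\pi,\qquad \beta=\pi+\bar\pi,\qquad F=\Q[\beta],\qquad R=\Z[\pi,\bar\pi]=\Z[\beta]\oplus\Z[\beta]\pi .$$
Let $V$ be the $K$-module on which $\pi$ has characteristic polynomial $f$. We use the following result of Deligne \cite{Del} and Howe \cite[Sec.4]{Howe}.

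\begin{theorem}\label{DH}
There is an equivalence, compatible with products, between the abelian varieties in the class and the $R$-lattices $T\subset V$. For a suitable $p$-adic valuation $\nu$ on $\overline\Q\subset\C$, the set $\Phi=\{\varphi\colon K\to\C\mid \nu(\varphi(\pi))>0\}$ is a CM type with the following property. Polarizations correspond to the forms $\psi=\Tr_{K/\Q}\circ\,\Psi$ that are integral on $T$, where $\Psi$ is a nondegenerate skew-hermitian form on $V$ such that $\operatorname{Im}\varphi(\Psi(x,x))\le0$ for all $x\in V$, $\varphi\in\Phi$. The polarization is principal if and only if $T$ equals its dual $T^*$.
\end{theorem}

The \emph{discriminant module} of $(T,\psi)$ is $T^*/T$, with the pairing induced by $\psi$. A \emph{principal part} of $T$ is a nonzero $R$-submodule on which $\psi$ is unimodular; it is an orthogonal summand. A principal polarization is indecomposable over $k$ when $T$ has no principal part other than itself.

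\begin{definition}
An isogeny class is \emph{admissible} if it contains a principally polarized variety that is indecomposable over $k$.
\end{definition}

If $h$ is the product of two nonconstant factors with resultant $\pm1$, then $\Z[\beta]$ has a nontrivial idempotent and the class is not admissible. This is Serre's criterion.

\begin{proposition}\label{torelli}
Let $A$ be an abelian threefold. If $A$ or its quadratic twist is isogenous to a Jacobian, the class of $A$ is admissible. The converse holds if $f\notin\Z[x^3]$.
\end{proposition}

\begin{proof}
A Jacobian and its twist are geometrically indecomposable. Conversely, consider a principally polarized threefold that is indecomposable over $k$. Its indecomposable factors over $\overline k$ are unique, so Frobenius permutes them transitively. If there are several, they are three elliptic curves permuted cyclically, and $f\in\Z[x^3]$. Otherwise the threefold is a Jacobian over $\overline k$ by \cite{OU}, and it or its quadratic twist is a Jacobian over $k$ by Serre's form of the Torelli theorem (see \cite[Sec.4]{Rit}).
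\end{proof}

We recall Serre's gluing construction. It applies equally over $\Z_\ell$.

\begin{lemma}\label{glue}
Suppose that $V=V_E\oplus V_S$, where $V_E$ has dimension $2$, $\beta$ acts on it as a scalar $t$, and $t$ is not an eigenvalue of $\beta$ on $V_S$. To give a self-dual $R$-lattice $T\subset V$ is to give integral $R$-lattices $T_E\subset V_E$, $T_S\subset V_S$ and an $R$-linear anti-isometry $T_E^*/T_E\to T_S^*/T_S$. We have $T_E^*=\frac1nT_E$ for an integer $n$, the \emph{level} of $T$. It divides the value at $t$ of the minimal polynomial of $\beta$ on $V_S$. The lattice $T$ is indecomposable if and only if $T_S$ has no principal part.
\end{lemma}

\begin{proof}
The spaces $V_E$, $V_S$ are orthogonal. Put $T_E=T\cap V_E$ and $T_S=T\cap V_S$. The projections of $T$ are $T_E^*$ and $T_S^*$, and $T/(T_E\oplus T_S)$ is the graph of the anti-isometry. The construction is reversible. An alternating form of rank $2$ is a multiple of a unimodular one, which gives $n$. Its divisibility follows because $\beta$ acts as $t$ on $T_S^*/T_S$. In any orthogonal decomposition of $T$ into two $R$-submodules, $V_E$ lies in the span of one of them, and the other is a principal part of $T_S$. The converse is clear.
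\end{proof}

\section{Squarefree Weil polynomials}

In this section $f$ is squarefree, so that $V=K=K_1\times\cdots\times K_\rho$. Let $F_i$ be the real subfield of $K_i$, and $\eta_i$ the quadratic id\`ele class character of $K_i/F_i$. The forms of Theorem \ref{DH} are $\psi_\lambda(x,y)=\Tr(\lambda x\bar y)$, where $\bar\lambda=-\lambda$ and $\operatorname{Im}\varphi(\lambda)<0$ for $\varphi\in\Phi$. We fix one such element $\lambda_+$.

\subsection{A converse to Serre's criterion}

\begin{definition}
A \emph{datum at $\ell$} is a pair $(T_\ell,\lambda_\ell)$, where $\lambda_\ell\in K_\ell^*$ satisfies $\bar\lambda_\ell=-\lambda_\ell$, and $T_\ell\subset K_\ell$ is an $R_\ell$-lattice that is self-dual for $\psi_{\lambda_\ell}$. A \emph{family} consists of a datum at every $\ell$, with $T_\ell=R_\ell$ for almost all $\ell$. It is \emph{connected} if no idempotent of $F$ other than $0,1$ stabilizes all the $T_\ell$. Its \emph{invariant} is the value of $(\eta_1,\dots,\eta_\rho)$ on the finite id\`ele $(\lambda_\ell/\lambda_+)_\ell$.
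\end{definition}

\begin{lemma}\label{locglob}
The class is admissible if and only if there is a connected family with trivial invariant.
\end{lemma}

\begin{proof}
Orthogonal decompositions of a lattice are given by the idempotents of $F$ that stabilize it. If $\psi_\lambda$ is a polarization then $\lambda/\lambda_+$ is totally positive, so the completions of a principally polarized lattice have trivial invariant. Conversely, if the invariant is trivial, class field theory gives a totally positive $a\in F$ and a finite id\`ele $(c_\ell)$ of $K$ with $\lambda_\ell/\lambda_+=a\,c_\ell\bar c_\ell$. The lattice with completions $c_\ell T_\ell$ is self-dual for $\psi_{a\lambda_+}$.
\end{proof}

Let $\xi\in F_\ell$ be an integral element that generates $F_\ell$, with characteristic polynomial $P$, and suppose that $\beta\in\Z_\ell[\xi]$. By Euler's formula for the codifferent,
\begin{equation}\label{order}
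\Big(\Z_\ell[\xi]\oplus\Z_\ell[\xi]\pi,\ \ \frac1{P'(\xi)(\pi-\bar\pi)}\Big)
\end{equation}
is a datum. The idempotents that stabilize it are those of $\Z_\ell[\xi]$. Orders of this shape are studied systematically in \cite{Howe2}. We call \emph{standard} the datum obtained from $\xi=\beta$.

The group $U=\prod_\ell\Z_\ell[\beta]^*$ acts on families by multiplying the $\lambda_\ell$. This changes the invariant and leaves the lattices unchanged.

\begin{theorem}\label{converse}
Consider an ordinary isogeny class, of any dimension, with squarefree Weil polynomial. Let $N_i=\N_{F_i/\Q}(\beta^2-4q)$, and suppose that no nonempty product of the $N_i$ over distinct indices is a square. Then the class is admissible if and only if $h$ is not the product of two nonconstant factors with resultant $\pm1$.
\end{theorem}

\begin{proof}
If $h$ has no such factorization, then $\Z[\beta]$ has no nontrivial idempotent and the standard family is connected. It suffices to show that $(\eta_i)$ maps $U$ onto $\{\pm1\}^\rho$, that is, that no nonempty product $\eta_I=\prod_{i\in I}\eta_i$ is trivial on $U$. The restriction of $\eta_I$ to $\Zh^*\subset U$ is
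$$(x_\ell)\longmapsto\prod_\ell\Big(x_\ell,\prod_{i\in I}N_i\Big)_\ell .$$
It is nontrivial, because every quadratic field ramifies at some prime.
\end{proof}

\subsection{Special surfaces}

\begin{definition}\label{special}
Let $u$ be an integer prime to $p$ with $u^2<4q$. The \emph{special polynomials} $g$ of \emph{type} $e=4$ and $e=3$, and their associated integers $w$, are
$$
\begin{array}{lll}
e=4:\quad& g=x^2+u^2-4q,\qquad& w=u^2,\\[2pt]
e=3:& g=x^2+ux+u^2-3q,\qquad& w=u^2-q.
\end{array}
$$
A prime $\ell$ is \emph{bad} if neither $-e$ nor $u^2-4q$ is a square in $\Q_\ell$, and \emph{good} otherwise.
\end{definition}

Let $\pi_1$ be a root of $x^2-ux+q$ and $\zeta$ a primitive $e$-th root of unity. Then $g$ is the real Weil polynomial of the surface whose Frobenius eigenvalues are $\zeta^{\pm1}\pi_1$ and their conjugates. This surface need not be simple.

For a two-dimensional isogeny factor $S$ of our class, we write $K_S$, $F_S$ for the corresponding factors of $K$, $F$, and $\eta_S$ for the product of the corresponding characters $\eta_i$.

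\begin{lemma}\label{whenspecial}
The character $\eta_S$ is trivial on $U$ if and only if the real Weil polynomial $g$ of $S$ is special.
\end{lemma}

\begin{proof}
Units lift along a surjection of finite $\Z_\ell$-algebras, so we may assume that $F=F_S$. If $K=F\otimes\Q(\sqrt b)$, the component of $\eta_S$ at $\ell$ is $x\mapsto(\N x,b)_\ell$.

Suppose that $g$ is special; then we may take $b=-e$. The norm of $x+y\beta$ is congruent to $x^2+u^2y^2$ modulo $4$ if $e=4$, and to $(x+uy)^2$ modulo $3$ if $e=3$. Thus, at the prime dividing $e$, the norm of a unit is $1$ modulo $e$. Hence $\eta_S$ is trivial on $U$.

Conversely, suppose that $\eta_S$ is trivial on $U$. By the proof of Theorem \ref{converse}, $\N(\beta^2-4q)$ is a square. So $K$ is a biquadratic field or the product of two copies of a quadratic field. Let $\pi',\pi''$ be the images of $\pi$ under the two elements of $\Phi$. In both cases $c=\pi'/\pi''+\pi''/\pi'$ is rational. Moreover $qc$ is an integer and $\nu(c)\ge0$. Since $\pi'\neq\pi''$, we get $c\in\{-2,-1,0,1\}$. If $c\neq-2$ then $K=F\otimes\Q(\sqrt{c^2-4})$. Let $a$ be the coefficient of $x$ in $g$, and $\Delta$ the discriminant of $g$. Writing $\pi',\pi''=\sqrt q\exp(i(\theta\pm\phi))$, we find $a^2=4q(2+c)\cos^2\theta$ and $\Delta=4q(2-c)\sin^2\theta$, so that
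$$(2-c)a^2+(2+c)\Delta=4q(4-c^2).$$

If $c=-1$, this says that $g$ is special of type $3$, with $u=a$.

If $c=1$, then $a=3a'$, $\Delta=4q-3a'^2$ and $g(0)=3a'^2-q$. Hence $p\ne3$ and $3\nmid\Delta$. The norm $\Z_3[\beta]^*\to\Z_3^*$ is then surjective, so $\eta_S$ is nontrivial on $U$.

If $c=0$, then $a=2a'$ and $g=(x+a')^2-D$ with $D=2q-a'^2$. As $g(0)$ is even, $q$ is odd, and $D\equiv1$ or $2\pmod4$. One of $\beta+a'$, $\beta+a'+1$ has norm $3$ modulo $4$, so $\eta_S$ is nontrivial on $U$.

If $c=-2$, then $g=x^2-D$ with $p\nmid D$, and $b=D-4q$. An odd prime that ramifies in $\Q(\sqrt b)$ does not divide $D$, and it is excluded as in the case $c=1$. If $b=-2u^2$, then $q$ is odd and $\N(1+\beta)=1-D\equiv5$ or $7\pmod 8$, which is also excluded. Therefore $b=-u^2$ and $g$ is special of type $4$.
\end{proof}

\begin{proposition}\label{reduce}
Consider a class of threefolds with $f$ squarefree. If $h$ has no special factor, the class is admissible if and only if Serre's criterion does not apply. If $h$ has a special factor, with surface $S$, and $f\notin\Z[x^3]$, then $\eta_S$ is the only nonempty product of the $\eta_i$ that is trivial on $U$.
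\end{proposition}

\begin{proof}
The sign of $N_i$ is $(-1)^{[F_i:\Q]}$. So a product $\eta_I$ that is trivial on $U$ belongs to a surface, which is special by Lemma \ref{whenspecial}. The first claim now follows from the proof of Theorem \ref{converse}. Suppose that there are two such products. Then there are three elliptic factors, and any two of them form a special surface. They all have the same CM field, so the three pairs have the same type. Three distinct traces cannot be pairwise opposite, so this type is $3$. The three curves are then cubic twists of one another, and $f\in\Z[x^3]$.
\end{proof}

\section{An elliptic curve times a special surface}

In this section $h=(x-t)g$, where $g$ is special of type $e$ and $r:=g(t)\neq0$. We denote by $E$ and $S$ the two factors, by $\ell_0$ the prime dividing $e$, and by $\gamma$ the element $\beta-t$ of $F_S$. We have
$$\N\gamma=r,\qquad \N_{F_S/\Q}(\beta^2-4q)=w^2,\qquad p\nmid w .$$

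\subsection{Local signs}

Given a datum at $\ell$, write the component of $\lambda_\ell$ in $K_{S,\ell}$ as $a/(g'(\beta)(\pi-\bar\pi))$, with $a\in F_{S,\ell}^*$. The \emph{sign} of the datum is $(\N a,-e)_\ell$. The datum is \emph{glued} if its level, in the sense of Lemma \ref{glue}, is divisible by $\ell$.

\begin{lemma}\label{signs}
If the class is admissible, there is a connected family whose signs have product $\sgn(w)$. The converse holds if $f\notin\Z[x^3]$.
\end{lemma}

\begin{proof}
Let $a_+\in F_S$ correspond to $\lambda_+$. Its norm is the product, over the two elements of $\Phi$ that belong to $S$, of $\varphi(\lambda_+)\,\varphi(g'(\beta))\,\varphi(\pi-\bar\pi)$. The first two factors each contribute a negative number. The third contributes
$$(\zeta\pi_1-\bar\zeta\bar\pi_1)(\bar\zeta\pi_1-\zeta\bar\pi_1)=w.$$
By Hilbert reciprocity, the value of $\eta_S$ on $(\lambda_\ell/\lambda_+)$ is therefore $\sgn(w)$ times the product of the signs. If this value is $1$ and $f\notin\Z[x^3]$, Proposition \ref{reduce} shows that an element of $U$ makes the whole invariant trivial. Now apply Lemma \ref{locglob}.
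\end{proof}

The standard datum has $a=\gamma^{-1}$. Its sign is $(r,-e)_\ell$, which is $+1$ for $\ell\nmid r$ by Lemma \ref{whenspecial}. The product of the standard signs is $\sgn(r)$. Any datum with $T_\ell$ free over $R_\ell$ has the standard sign, since its $\lambda_\ell$ differs from the standard one by a norm and an element of $\Z_\ell[\beta]^*$.

\begin{lemma}\label{arith}
\begin{enumerate}
\item[(i)] If $\ell$ is good, the primes of $F_S$ above $\ell$ split in $K_S$, and every datum has sign $+1$. If $\ell$ is bad, none of them splits; if moreover $\ell\neq\ell_0$ or $\ell\nmid w$, they are inert and have residue field $\F_\ell$.
\item[(ii)] Suppose that $\ell_0\mid r$. Then $\ell_0^2\mid r$ if and only if $\ell_0\mid w$.
\item[(iii)] Let $\ell\neq\ell_0$ divide $w$. Then $g$ is separable modulo $\ell$. If $e=4$, every prime above $\ell$ divides $\beta^2-4q$. If $e=3$, then $g\equiv(x-u)(x+2u)\pmod\ell$, and the prime attached to the root $-2u$ is the only one above $\ell$ that divides $\beta^2-4q$.
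\end{enumerate}
\end{lemma}

\begin{proof}
We have $K_S=\Q(\sqrt{-e})\otimes\Q(\sqrt{u^2-4q})$. A prime of $F_S$ above $\ell$ splits in $K_S$ exactly when $\ell$ splits in one of these two quadratic fields. A prime that ramifies in $K_S/F_S$ divides both $e$ and $w$, and $K_S$ has no residue field of degree $4$. This gives (i). For (ii), use $r=t^2+u^2-4q$ if $e=4$, and $r=(t-u)(t+2u)+3w$ if $e=3$. The same formulas give (iii).
\end{proof}

\begin{lemma}\label{build}
\begin{enumerate}
\item[(i)] Let $\l$ be a prime of $F_S$ that divides $\beta^2-4q$ and lies over a bad prime, and let $\O_\l$ be its completed valuation ring. If a datum has $\O_\l[\pi]$ as a summand, its sign can be reversed by modifying that summand alone.
\item[(ii)] At every $\ell$ there is an unglued datum of sign $+1$. If $\ell$ is bad and divides $w$, there is also one of sign $-1$.
\item[(iii)] Let $\xi\in F_{S,\ell}^*$ be an integral generator of $F_{S,\ell}$ such that $\gamma\in\xi\Z_\ell[\xi]$ and $\ell\mid\N\xi$. Then there is a glued datum $L(\xi)$ of sign $(\N\xi,-e)_\ell$.
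\item[(iv)] Suppose that $f\notin\Z[x^3]$. If $e=4$ and $4\mid r$, or if $e=3$ and $3\mid r$, the class is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\l$ ramifies in $K_S$, multiply the form on the summand by a unit that is not a norm. If $\l$ is inert, then $\O_\l[\pi]$ is not the maximal order. Replace it by the next larger $\O_\l$-order and multiply the form by a uniformizer.

(ii) Apply (\ref{order}) to $E$ and $S$ separately, taking for $S$ a generator of the ring of integers of $F_S$. Then $a$ is rational, so the sign is $+1$. The second claim follows from (i).

(iii) Apply (\ref{order}) to $(0,\xi)\in\Q_\ell\times F_{S,\ell}$. The ring it generates is $\{(c,c+y)\mid c\in\Z_\ell,\ y\in\xi\Z_\ell[\xi]\}$, which contains $\beta$ but not $(0,1)$. Here $a\in\xi^{-1}\Q_\ell^*$.

(iv) Let $e=4$ and $4\mid r$. Then $t,u$ are even and $q$ is odd. Let $M=\Z_2[\pi]\subset K_{S,2}$, which is self-dual for $a=1$. For $a=2$ its discriminant module is $\F_2[x]/(x+1)^4$. The submodule of order $2$ is isotropic, and it defines an integral lattice $T_S\supset M$ with discriminant module $\F_2[x]/(x+1)^2$. We glue $T_S$ to the lattice $\Z_2[\pi]$ of $E$, with level $2$. This is possible because any isomorphism between symplectic planes over $\F_2$ is an anti-isometry. The resulting datum has sign $+1$.

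No nontrivial idempotent stabilizes it. This is clear if $g$ is irreducible. If $g=x^2-s^2$, then $s$ is even, so the idempotents $(s\pm\beta)/2s$ of $F_S$ do not lie in $\frac12M\supset T_S$. We complete the family with unglued data of sign $+1$. As $w>0$, Lemma \ref{signs} applies.

Let $e=3$ and $3\mid r$, so that $t\equiv u\pmod3$. We use a twist of the gluing in \cite[Rem.2.1]{Mestre}. Let $E_1$ be the elliptic curve with lattice $\Z[\pi_1]$. Let $S'$ be the twist, by the cyclic permutation, of the kernel of the sum map $E_1^3\to E_1$, with the polarization induced from $E_1^3$. Then $S'$ is isogenous to $S$. Its lattice is $A_2\otimes\Z[\pi_1]$, where $A_2$ is the root lattice, and its discriminant module is $\F_3[x]/(x^2-ux+q)$. It has no principal part: a nonzero map from an elliptic curve to $S'$ has at least two nonzero coordinates over $\overline k$, so it pulls the polarization back to one of degree at least $2$ as a divisor. At $3$ we glue this lattice to the lattice $\Z_3[\pi]$ of $E$, with a suitable multiple of its form. At the other primes we take orthogonal sums. The family is connected. Its signs have product $\sgn(w)$, because its $S$-component is a polarization.
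\end{proof}

\begin{lemma}\label{constraint}
\begin{enumerate}
\item[(i)] If $\ell$ is bad and $\ell\nmid w$, a datum of level $n$ has sign $(-1)^{v_\ell(n)}$.
\item[(ii)] Let $\ell\ne p$. Let $\m$ be a maximal ideal of $\Z_\ell[\beta]$ at which $\beta$ has exactly two eigenvalues $t',t''\in\Z_\ell$, with $v_\ell(t'-t'')=1$. If the $\m$-component $T_\m$ of a datum is not the sum of its intersections with the two eigenspaces, it is free of rank one over $R_\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{arith}(i) the sign is $(-1)^{v_\ell(\N a)}$. Let $M$ be the image of $R_\ell$ in $K_{S,\ell}$; it is self-dual for $a=1$. Comparing discriminants gives
$$v_\ell(n)=v_\ell(\N a)+v_\ell([M:T_S]).$$
Conjugation acts nontrivially on every residue field of $M$, because $\pi-\bar\pi$ is a unit. So every simple $M$-module has order $\ell^2$, and the last term is even.

(ii) Let $P',P''$ be the projections of $T_\m$ to the eigenspaces. By Lemma \ref{glue}, $T_\m$ is the fibre product of $P'$ and $P''$ over $D\simeq P'/\ell P'\simeq P''/\ell P''$. Suppose that $\pi$ acts on $D$ as a scalar $c$, necessarily a unit. Then $\ell^2$ divides $c^2-t'c+q$ and $c^2-t''c+q$, which is impossible. So $D$ is a cyclic module. Let $x\in T_\m$ lift a generator. By Nakayama's lemma, $R_\m x$ has projections $P',P''$. It has index $\ell^2$ in $P'\oplus P''$, as does $T_\m$, so the two are equal.
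\end{proof}

\subsection{The exceptional classes}

\begin{proposition}\label{specialcase}
Suppose that $|r|>1$. The class is not admissible in the following cases.
\begin{enumerate}
\item[(a)] $w<0$ and no bad prime divides $rw$.
\item[(b)] $w>0$, $r=-\ell$ for a prime $\ell$, and no bad prime divides $w$, except that $\ell$ itself may divide $w$ if $e=3$ and $t\equiv-2u\pmod\ell$.
\item[(c)] $w>0$, $r=-\ell^3$ for a prime $\ell$ with $\ell^2\mid g'(t)$, and no bad prime divides $w$.
\item[(d)] $q=z^2+z+1$ with $z\in\Z$, $g=(x-z+1)(x-z-2)$, $t$ is the even one of $z,z+1$, and $q-1$ has no prime factor congruent to $5$ modulo $6$.
\end{enumerate}
If $f\notin\Z[x^3]$, it is admissible in all other cases.
\end{proposition}

\begin{proof}
\emph{The four cases are not admissible.} We show that the signs of a connected family never have product $\sgn(w)$. By Lemmas \ref{arith}(i) and \ref{constraint}(i), the sign is $+1$ at good primes and at primes not dividing $rw$. This settles (a). In the other cases $w>0$ and $-r$ is a power of a prime $\ell$. The standard sign at $\ell$ is $-1$, so $\ell$ is bad. A connected family is glued at $\ell$, and we claim that its sign there is $-1$.

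In case (b) the level is $\ell$. If $\ell\nmid w$ we apply Lemma \ref{constraint}(i). If $\ell\mid w$, then $\ell\neq3$ by Lemma \ref{arith}(ii). The component of $T_\ell$ at $\beta\equiv t$ is free by Lemma \ref{constraint}(ii). The other component is a lattice over a maximal order, by Lemma \ref{arith}(iii). So $T_\ell$ is free and has the standard sign.

In case (c) we have $\ell\nmid w$, so it suffices to exclude the level $\ell^2$. Let $W$ be the unramified quadratic extension of $\Z_\ell$. The ring $M$ in the proof of Lemma \ref{constraint}(i) contains $W$, so $T_S$ is a hermitian $W$-lattice of rank $2$. If the level is $\ell^2$, it has an orthogonal basis of norms $1,\ell^2$. The operator $\gamma$ is self-adjoint and maps $T_S^*$ into $T_S$, so its matrix is
$$\begin{pmatrix}x&\ell^2\bar y\\ y&\ell^2x'\end{pmatrix},\qquad x,x'\in\Z_\ell,\ y\in W .$$
Its trace is $-g'(t)$, hence $\ell^2\mid x$. Then $r=\ell^2(xx'-y\bar y)$ cannot have valuation $3$.

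In case (d) we have $e=3$, $u=-2z-1$, $r=-2$ and $w=3(q-1)$. The bad primes dividing $w$ are $2$ and $3$. The sign at $2$ is $-1$, as in case (b). One root of $g$ is at distance $1$ from $t$, and its idempotent stabilizes $T_\ell$ for every $\ell\neq3$. So it does not stabilize $T_3$. By Lemma \ref{constraint}(ii) the $S$-component of $T_3$ is free, and the sign at $3$ is $+1$.\medskip

\emph{The converse, for $g$ irreducible.} A family is connected as soon as one datum is glued. If $rw>0$ the standard family works, so we assume that $rw<0$. If no bad prime divides $rw$, then $r>0$ and we are in case (a). So let $\ell$ be a bad prime dividing $rw$. When $\ell\mid r$ and the primes above $\ell$ have degree one, we choose a prime $\l\mid\ell$ at which $\gamma$ has the largest valuation. We then let $\varpi$ be a uniformizer at $\l$, with component $1$ at the other prime above $\ell$ if there is one.

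Suppose first that $r$ has a prime factor other than $\ell$. We keep the standard data away from $\ell$, and both signs are available at $\ell$. If $\ell\mid w$ this is Lemma \ref{build}(ii). If $\ell\nmid w$, an unglued datum gives $+1$ and $L(\varpi)$ gives $-1$.

We may now assume that $|r|=\ell^j$ and that no other bad prime divides $w$. It suffices to find glued data of both signs at $\ell$.

Let $j=1$. By Lemma \ref{arith}(i) and (ii), the prime $(\gamma)$ is inert in $K_S$, so $r=-\ell$ and $w>0$. If we are not in case (b), then $\ell\mid w$, and by Lemma \ref{arith}(iii) there is a second prime above $\ell$, which divides $\beta^2-4q$. Lemma \ref{build}(i) reverses the sign of the standard datum.

Let $j\ge2$. If $\ell=\ell_0$ we apply Lemma \ref{build}(iv). Otherwise $L(\varpi)$ has sign $-1$, and the following glued data have sign $+1$:
\begin{itemize}
\item the standard datum, if $j$ is even;
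\item $L(\varpi^2)$, if $j$ is odd and $\ell$ splits in $F_S$;
\item $L(\ell(1+\varpi))$, if $j\ge5$ and $\ell$ ramifies in $F_S$.
\end{itemize}
In the last case, note that $\xi\Z_\ell[\xi]\supset\ell^2\O_\l$ for $\xi=\ell(1+\varpi)$. There remains the case where $j=3$ and $\ell$ ramifies in $F_S$. Then $r=-\ell^3$, $w>0$, $\ell^2$ divides $\Tr\gamma=-g'(t)$, and $\ell\nmid w$ by Lemma \ref{arith}(iii). This is case (c).\medskip

\emph{The converse, for $g=(x-t')(x-t'')$.} Let $e=4$. Then $t'=-t''$ and $u$ are even. If $t$ is even we apply Lemma \ref{build}(iv). If $t$ is odd, we keep the standard data at the odd primes. At $2$ we apply (\ref{order}) to $E$ and $S$ separately, with $\xi=(0,2)$ for $S$. The family is connected, and the unit $(1,-1)$ of $\Z_2[\xi]$ reverses the sign at $2$.

Let $e=3$. Then $4q-u^2=3y^2$ with $y>0$, $|t'-t''|=3y$, and $3$ is a bad prime dividing $w$. By Lemma \ref{build}(iv) we may assume that $3\nmid r$. Take the standard data away from $3$, and a datum of either sign at $3$ from Lemma \ref{build}(ii). This family is connected unless $y$ is a power of $3$ and, say, $|t-t''|=1$. In that case $|r|=3y\pm1$ is even, and we take instead the standard data away from $2$. If $r$ has an odd prime factor, we use at $2$ an unglued datum of sign $+1$, or $L((2,1))$. If $4\mid r$, we use $L((4,1))$ or $L((2,1))$. In both cases we obtain connected families with either product of signs.

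Finally, let $|r|=2$. Then $y=1$, so $q$ and $g$ are as in (d), and $t\in\{z,z+1\}$. If $t$ is odd, Lemmas \ref{arith}(iii) and \ref{build}(i) reverse the sign of the standard datum at $2$. If a prime $\ell\equiv5\pmod6$ divides $q-1$, Lemma \ref{build}(ii) gives both signs at $\ell$. Otherwise we are in case (d).
\end{proof}

\noindent{\bf Remark.} In case (a) the class has no principal polarization at all; this is the phenomenon found for surfaces in \cite{Howe}, \cite{HMNR}. In cases (b), (c) and (d) principal polarizations exist, and they are all decomposable.

\section{A repeated elliptic factor}

In this section $h=(x-t)(x-s)^2$ with $\delta:=|t-s|>1$. Let $E$, $E_1$ be elliptic curves of traces $t$, $s$. We put $d=s^2-4q$ and $\O=\Z[x]/(x^2-sx+q)$. Let $\chi$, $\chi_1$ be the quadratic Dirichlet characters of the CM fields of $E$, $E_1$, viewed also as characters of $\Zh^*$. By Lemma \ref{glue}, we need a polarized surface isogenous to $E_1^2$, with no principal part, whose discriminant module is anti-isometric to the $n$-torsion of a curve isogenous to $E$.

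\subsection{Polarized surfaces with no principal part}

We say that an elliptic curve has \emph{multiplier} $c\in\Zh^*$ if its completed lattice, with the principal polarization, is isomorphic to $\Zh[\pi]$ with $\psi(1,\pi)=c$. By the proof of Lemma \ref{locglob}, the multipliers occurring in the class of $E$ form a coset of $\ker\chi$, and likewise for $E_1$. For $n\mid\delta$, let $D_n(c)$ be the module $(\Z/n\Z)[x]/(x^2-tx+q)$, with the alternating pairing $\langle1,x\rangle=c/n$. It is the discriminant module of $n$ times the principal polarization of a curve with multiplier $c$, in either class.

\begin{definition}
Let $n>1$ divide $\delta$ and let $a$ be prime to $n$. The pair $(n,a)$ is \emph{realized} if, for every multiplier $c$ in the class of $E_1$, the class of $E_1^2$ contains a polarized surface with no principal part and with discriminant module $D_n(ac)$.
\end{definition}

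\begin{lemma}\label{match}
The class is admissible if $(n,a)$ is realized and the conductor of $\chi$ or of $\chi_1$ does not divide $n$. It is also admissible if $\chi=\chi_1$ and there are realized pairs $(n,a)$, $(n',a')$ such that the conductor divides $n$ and $n'$, and $\chi(a)\ne\chi(a')$.
\end{lemma}

\begin{proof}
We need multipliers $c'$, $c$ in the classes of $E$, $E_1$ with $c'\equiv-ac\pmod n$. In the first case one of them can be chosen freely modulo $n$. In the second case the congruence can be solved for one value of $\chi(a)$, and this value does not depend on $n$.
\end{proof}

Parts (ii) and (iii) of the next lemma adapt Kani's reducibility criterion \cite{Kani} to non-principal polarizations.

\begin{lemma}\label{realized}
The following pairs $(n,a)$ are realized, provided that $n>1$ divides $\delta$:
\begin{enumerate}
\item[(i)] $(n,2)$ for $n$ odd; $(8,3)$; and $(4,3)$ if $d=-4$;
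\item[(ii)] $(n,n+1)$, if $\O/(n+1)\O$ has more than $\#\O^*$ elements of norm $1$;
\item[(iii)] $(2,5)$, if $d\le-20$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E''$ be a curve in the class of $E_1$ with multiplier $c$.

(i) Polarize $E''^2$ by the respective hermitian matrices
$$\begin{pmatrix}2&1\\1&(n+1)/2\end{pmatrix},\qquad\begin{pmatrix}3&1\\1&3\end{pmatrix},\qquad\begin{pmatrix}3&1+i\\1-i&2\end{pmatrix}.$$
At the primes dividing $n$ they diagonalize to $(a,n/a)$, so the discriminant module is $D_n(c/a)\simeq D_n(ac)$. A nonzero map $(\phi,\phi')$ from an elliptic curve pulls back these polarizations to the following multiples of the principal one:
\begin{gather*}
\deg\phi+\deg(\phi+\phi')+\tfrac{n-1}2\deg\phi',\qquad 2\deg\phi+2\deg\phi'+\deg(\phi+\phi'),\\
2\deg\phi+\deg(\phi+(1+i)\phi').
\end{gather*}
None of these equals $1$, so there is no principal part.

(ii), (iii) Let $E'$ be a curve in the same class with multiplier $c'$, and denote the two polarized lattices by $(T',\psi')$, $(T'',\psi'')$. Let $\theta\colon T'/aT'\to T''/aT''$ be an $\O$-isomorphism such that $n\,\theta^*\psi''=-\psi'$. The lattice
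$$T_\theta=T'\oplus T''+\{\tfrac1a(x,\theta x)\mid x\in T'\}$$
is integral for $a\psi'\oplus an\psi''$, and its discriminant module is $D_n(ac)$.

Suppose that it has a principal part. Then it is an orthogonal sum $(T_1,\psi_1)\oplus(T_2,n\psi_2)$ of lattices of elliptic curves, with $\psi_1,\psi_2$ principal. Let $\phi_i'\colon T'\to T_i$ and $\phi''_i\colon T''\to T_i$ be the projections, of degrees $a_i$ and $b_i$. Then
$$a=a_1+na_2,\qquad an=b_1+nb_2,\qquad \widehat{\phi_1''}\,\phi_1'=-n\,\widehat{\phi_2''}\,\phi_2' .$$
The last relation gives $a_1b_1=n^2a_2b_2$, and therefore $b_2=a_1$. Moreover $\phi_2'+\phi_2''\theta\equiv0\pmod a$. If $a_2=0$, then $\phi_2''$ is divisible by $a$ and has degree $a$, which is absurd. So $a_2\ge1$, and $\alpha=\widehat{\phi_2''}\,\phi_2'\colon E'\to E''$ satisfies
$$\deg\alpha=a_1a_2,\qquad a_1\theta\equiv-\alpha\pmod a .$$

For (ii) take $E'=E''$. Then $\theta$ may be any element of norm $1$ in $\O/a\O$. A principal part forces $a_1=a_2=1$, so that $\theta$ is the image of a unit. By hypothesis some $\theta$ is not.

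For (iii), a principal part forces $(a_1,a_2)=(1,2)$ or $(3,1)$, so $\theta$ is determined by an isogeny of degree $2$ or $3$. If $5\nmid d$ take $E'=E''$. The norm modulo $5$ is surjective, so some $\theta$ exists, and $\O$ has no element of norm $2$ or $3$. If $5\mid d$, choose $c'\equiv-2c\pmod5$; this is possible since the conductor of $\chi_1$ does not divide $5$. There are then $10$ choices of $\theta$. The degree on $\operatorname{Hom}(E',E'')$ is a primitive binary form of discriminant $d$, so it represents each prime at most $4$ times. Thus at most $8$ choices give a principal part.
\end{proof}

\subsection{The exceptional classes}

\begin{proposition}\label{repeated}
The class is admissible if and only if $(\delta,d)$ is not one of $(2,-3)$, $(2,-11)$, $(4,-3)$.
\end{proposition}

The first two exceptions appear in \cite{Lauter}.

\begin{proof}
In the three cases listed, $\O$ is a principal ideal domain in which $2$ is inert. An indecomposable gluing has level $n>1$ dividing $\delta$. It requires a positive definite hermitian matrix $\left(\begin{smallmatrix}a&b\\ \bar b&a'\end{smallmatrix}\right)$ over $\O$, of determinant $n$, which does not represent $1$ and whose cokernel has exponent $n$. We may take $a$ to be its minimum, and we may change $b$ modulo $a$. The Hermite constant in dimension $4$ is $\sqrt2$, so $a\le\sqrt{n|d|/2}$. Hence $a=2$, or $a=3$ and $d=-11$. If $a=2$, then $b\bar b$ is even and we may take $b=0$. The matrix is then $\operatorname{diag}(2,1)$ or $\operatorname{diag}(2,2)$, and neither is allowed. If $a=3$, then $b\bar b\equiv1\pmod3$. Since $3$ splits we may take $b=\pm1$, which gives $a'=1$.

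We now prove existence in the other cases, using Lemmas \ref{match} and \ref{realized}. Suppose that an odd prime $\ell$ divides $\delta$. The pair $(\ell,2)$ works unless both CM fields are $\Q(\sqrt{-\ell})$. In that case the two Frobenius endomorphisms differ, up to conjugation, by a root of unity. Since $\ell\nmid 2s$, this root of unity has order $3$ and $\ell=3$. It suffices to realize a pair $(n,a)$ with $3\mid n$ and $a\equiv1\pmod3$. If $d\neq-3$, the pair $(3,4)$ will do, because $\O/4\O$ has at least $4$ elements of norm $1$. If $d=-3$, then $q=z^2+z+1$ with $z\ge2$, and $\delta\in\{3z,3z+3\}$. For $\delta\ge9$ the ring $\O/(\delta+1)\O$ has more than $6$ elements of norm $1$, so $(\delta,\delta+1)$ is realized.

There remains $q=7$, $(s,t)=\pm(5,-1)$. Here we polarize $E_1^2$ by $\left(\begin{smallmatrix}3&\sqrt{-3}\\-\sqrt{-3}&3\end{smallmatrix}\right)$, which represents only multiples of $3$. The discriminant module is $\F_4\oplus\F_3^2$, and Frobenius acts as a scalar on the second factor. It is anti-isometric to the $6$-torsion of the curve of trace $t$ with maximal endomorphism ring.

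Suppose now that $\delta$ is a power of $2$. If $d\not\equiv1\pmod3$ and $d\ne-3,-4$, then $\O/3\O$ has at least $4$ elements of norm $1$, and $(2,3)$ works. If $d\le-20$, then $(2,5)$ works. This leaves $d\in\{-3,-4,-8,-11\}$.

If $d=-3$ and $8\mid\delta$, we use $(8,3)$. If $d=-8$ or $-11$ and $4\mid\delta$, we use $(4,5)$. If $d=-4$ and $4\mid\delta$, the pair $(4,3)$ works unless $\chi=\chi_1$. In that case $q=z^2+1$ with $z$ even, $s=2z$ and $t=-2z$. So $8\mid\delta$, and we use the two pairs $(8,3)$ and $(8,9)$.

Finally, let $\delta=2$ and $d=-4$ or $-8$. Let $\varpi\in\O$ have norm $2$. The matrix $\left(\begin{smallmatrix}2&\varpi\\ \bar\varpi&2\end{smallmatrix}\right)$ represents only even numbers, and its discriminant module is $\F_2^2$ with trivial Frobenius action. We have $q+1-s\equiv2\pmod4$, so $4\mid q+1-t$. Hence $(\pi-1)/2$ is integral on the factor $E$, and some curve isogenous to $E$ has trivial Frobenius action on its $2$-torsion. We glue along that group.
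\end{proof}

\section{Application to curves of genus $3$}

\begin{theorem}\label{main}
Let $A$ be an ordinary abelian threefold over $\F_q$, with Weil polynomial $f$ and real Weil polynomial $h$. If $q$ is odd, assume that $f\notin\Z[x^3]$. Then $A$ or its quadratic twist is isogenous to the Jacobian of a genus $3$ curve over $\F_q$ if and only if none of the following holds.
\begin{enumerate}
\item[(1)] $h=(x-t)g$ with $t\in\Z$ and $g(t)=\pm1$.
\item[(2)] $h=(x-t)^3$ with $t^2-4q\in\{-3,-4,-8,-11\}$.
\item[(3)] $h=(x-t)(x-s)^2$ with $(|t-s|,\,s^2-4q)\in\{(2,-3),(2,-11),(4,-3)\}$.
\item[(4)] $h=(x-t)g$, where $g$ is special (Definition \ref{special}), $|g(t)|>1$, and one of the conditions (a)--(d) of Proposition \ref{specialcase} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be an ordinary elliptic curve of trace $t$. The class of $E^3$ contains a geometrically indecomposable principally polarized variety if and only if $t^2-4q\notin\{-3,-4,-8,-11\}$. This is due to Hoffmann and Serre (\cite{Hoff}, \cite[Appendix]{Lauter}; see \cite[Sec.3.1]{Rit}), and it settles the case $h=(x-t)^3$.

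In cases (1), (3) and (4) the class is not admissible, so there is no curve. Suppose that none of them holds and that $f\notin\Z[x^3]$. The class is admissible by Proposition \ref{repeated} if $h$ has a double root, and by Propositions \ref{reduce} and \ref{specialcase} if $h$ is squarefree. Proposition \ref{torelli} gives the curve.

It remains to construct a curve when $q$ is even and $f=x^6-tx^3+q^3$. Let $j\ne0$ be the invariant of an elliptic curve of trace $t$ over $\F_{q^3}$. Define $u_1\in\F_{q^3}$ by $u_1^4=j^{1-q-q^2}$, and put $u_2=u_1^q$, $u_3=u_2^q$. In the plane $x_0+x_1+x_2+x_3=0$ of $\mathbb{P}^3$, consider the quartic
$$C\colon\quad x_0x_1x_2x_3=(u_1X_2X_3+u_2X_1X_3+u_3X_1X_2)^2,\qquad X_i=x_0+x_i .$$
In the coordinates $(x_0,x_1,x_2,x_3)=(x,y,x+z,y+z)$, this is the curve $C_{a,c,e,0}$ of the family $\operatorname{NHyp}_a$ of \cite{NR}, with $a=u_2$, $c=u_1$ and $e=u_1+u_2+u_3$. By \cite[Sec.2.1 and 2.6]{NR}, it is smooth, and its Jacobian is isogenous to the product of its quotients by the three double transpositions of the $x_i$. One of these quotients has invariant $(u_2u_3)^{-2}=j$.

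A cyclic permutation of $x_1,x_2,x_3$ identifies $C$ with its conjugate, and so descends $C$ to $\F_q$. On this model Frobenius permutes the three involutions cyclically. Its Jacobian is therefore isogenous to the Weil restriction of an elliptic curve over $\F_{q^3}$ with invariant $j$. That curve has trace $\pm t$.
\end{proof}

\noindent{\bf Remark.} All four conditions in (4) occur:
\begin{center}
\begin{tabular}{c|c|l|c}
case & $q$ & \multicolumn{1}{c|}{$h$} & resultant\\ \hline
(a) & $5$ & $(x-4)(x^2+2x-11)$ & $13$\\
(b) & $3$ & $(x-2)(x^2-11)$ & $-7$\\
(c) & $331$ & $(x-36)(x^2-1323)$ & $-27$\\
(d) & $7$ & $(x-2)(x^2-5x+4)$ & $-2$
\end{tabular}
\end{center}

For curves with many or few points the statement becomes simpler, and no class has to be left aside.

\begin{corollary}
Let $A$ be an ordinary abelian threefold over any finite field $\F_q$. Suppose that the trace of its Frobenius is at least $4\sqrt q$ in absolute value, or that all its geometric endomorphisms are defined over $\F_q$. Then $A$ or its quadratic twist is isogenous to a Jacobian if and only if none of (1), (2), (3) holds.
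\end{corollary}

\begin{proof}
Suppose that $h$ has a special factor or that $f\in\Z[x^3]$. Then two distinct Frobenius eigenvalues differ by a root of unity, so not all endomorphisms are defined over $\F_q$. Moreover the trace is $t$, $t-u$ or $0$, with $|t|,|u|<2\sqrt q$. Under either hypothesis, Theorem \ref{main} therefore applies and case (4) does not occur.
\end{proof}

\end{document}
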